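\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{definition}[theorem]{DEFINITION}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\parskip 5pt

\title{The Born Limit at a Fixed Quasi--Energy:\\
A Short Proof of Weder's Uniqueness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Weder's theorem that a time--periodic
potential in $\R^3$, with exponential decay and singularities of type
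$L^{3/2}$, is determined by its scattering matrix at one quasi--energy.
That matrix has channels of arbitrarily high kinetic energy. In these
channels the Born approximation becomes exact, because a compact operator
maps weakly convergent sequences to strongly convergent ones. The argument
gives a formula for the potential and requires only that
$\sup_t|V(t,\cdot)|\in L^1\cap L^{3/2}$. All the direct scattering theory
that we use is proved here.

\medskip\noindent Short Title: The Born Limit at a Fixed Quasi--Energy
\end{abstract}

\section{Introduction}

A quantum particle in $\R^3$, driven by a real potential with
$V(t+2\pi,x)=V(t,x)$, evolves according to
\begin{equation}\label{schr}
i\partial_t u=(H_0+V(t,x))\,u,\qquad H_0=-\Delta .
\end{equation}
Let $U(t,s)$ be the propagator of \eqref{schr} on $L^2=L^2(\R^3)$. The wave
operators and the scattering operators are
\begin{equation}\label{wave}
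W_\pm(\tau):=\operatorname*{s-lim}_{t\to\pm\infty}U(t+\tau,\tau)^*e^{-itH_0},
\qquad S(\tau):=W_+(\tau)^*W_-(\tau).
\end{equation}
Following Howland \cite{How} and Yajima \cite{Y77}, one regards time as a
coordinate and works in $\cH:=L^2(\T,L^2)$, where $\T=\R/2\pi\Z$. The
scattering operator $\cS$ and the self--adjoint quasi--Hamiltonian $F$ on
$\cH$ are defined by
\begin{equation}\label{floq}
(\cS f)(t):=S(t)f(t),\qquad
(e^{-i\tau F}f)(t):=U(t,t-\tau)f(t-\tau).
\end{equation}
We write $\sigma_p(F)$ for the set of eigenvalues of $F$.

The scattering matrix is obtained by diagonalizing the free
quasi--Hamiltonian $-i\partial_t+H_0$. Let $\hat\varphi$ be the unitary
Fourier transform of $\varphi\in L^2$, and put
\[
\tilde\varphi(E)(\nu):=2^{-1/2}E^{1/4}\hat\varphi(\sqrt E\,\nu),
\qquad E>0,\ \nu\in\Sph .
\]
The map $\varphi\mapsto\tilde\varphi$ is unitary onto
$L^2((0,\infty),L^2(\Sph))$ and turns $H_0$ into multiplication by $E$. For
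$f\in\cH$ and $m\in\Z$ let $f_m:=(2\pi)^{-1/2}\int_0^{2\pi}e^{-imt}f(t)\,dt$,
and set
\begin{equation}\label{F0}
(\cF_0f)(\lambda):=\big(\tilde f_m(\lambda-m)\big)_{m<\lambda}
\in\hat\cH(\lambda):=\bigoplus_{m<\lambda}L^2(\Sph).
\end{equation}
Then $\cF_0$ is unitary from $\cH$ onto
$\int_\R^\oplus\hat\cH(\lambda)\,d\lambda$. The number $\lambda$ is the
quasi--energy. The summand with index $m$ is the channel in which the
particle has kinetic energy $\lambda-m$. The operator $\cF_0\cS\cF_0^{-1}$
acts on each fiber by an operator $\hat\cS(\lambda)$, the scattering matrix.
This defines $\hat\cS(\lambda)$ for almost every $\lambda$, and its value at
a given $\lambda\notin\Z\cup\sigma_p(F)$ is fixed by continuity. These are
the objects studied in \cite{W04}. We construct them in Sections 3 and 4.

Our purpose is to give a simple proof of the main result of \cite{W04}.

\begin{theorem}[Weder]\label{weder}
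Let $V=V_1V_2$ be real valued, where
\[
V_1=e^{-\delta_0|x|}\sum_{m\in\Z}e^{imt}V_{1,m}(x),\qquad
V_2=e^{-\delta_0|x|}\,V_3(t,x)\sum_{m\in\Z}e^{imt}V_{2,m}(x).
\]
Assume that $\delta_0>0$, that $\sum_m\|V_{j,m}\|_{L^3}<\infty$ for $j=1,2$,
and that $V_3\in L^\infty(\R^4)$ is $2\pi$--periodic in $t$. Fix any
$\lambda\in\R\setminus(\Z\cup\sigma_p(F))$. Then $V$ is uniquely determined
by $\hat\cS(\lambda)$.
\end{theorem}

Apart from the fact that $V$ is real, measurable and periodic, we use only
one consequence of these hypotheses:
\begin{equation}\label{hyp}
|V(t,x)|\le w(x)^2\qquad\text{for some } w\in L^2\cap L^3,\ w\ge0 .
\end{equation}
To obtain it, take
$w=\|V_3\|_{L^\infty}^{1/2}\,e^{-\delta_0|x|}\sum_{j,m}|V_{j,m}|$. The sum
is in $L^3$ and the exponential is in $L^6\cap L^\infty$, so H\"older's
inequality gives \eqref{hyp}. Theorem \ref{weder} is therefore a special
case of the following statement.

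\begin{theorem}\label{main}
Let $V$ be real, measurable and $2\pi$--periodic in $t$, and assume
\eqref{hyp}. Fix $\lambda\in\R\setminus(\Z\cup\sigma_p(F))$. The block of
$\hat\cS(\lambda)-I$ that maps channel $m$ to channel $n$ has a continuous
integral kernel, which we write as
\begin{equation}\label{ker}
-\frac{i}{2(2\pi)^3}\,(\lambda-n)^{1/4}(\lambda-m)^{1/4}\,a_{n,m}(\nu,\nu').
\end{equation}
Let $j\in\Z$ and $\xi\in\R^3\setminus\{0\}$. For all sufficiently negative
$m$ there are $\nu_m,\nu_m'\in\Sph$ with
\begin{equation}\label{transfer}
\sqrt{\lambda-m-j}\;\nu_m-\sqrt{\lambda-m}\;\nu'_m=\xi ,
\end{equation}
and for every such choice
\begin{equation}\label{rec}
\int_0^{2\pi}\!\!\int_{\R^3}e^{-i(jt+\xi\cdot x)}\,V(t,x)\,dx\,dt
=\lim_{m\to-\infty}a_{m+j,m}(\nu_m,\nu'_m).
\end{equation}
In particular, $\hat\cS(\lambda)$ determines $V$ almost everywhere.
\end{theorem}

The proof in \cite{W04} follows the fixed--energy method of Uhlmann and Vasy
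\cite{UV}; see also Novikov \cite{Nov}. It constructs exponentially growing
solutions from Faddeev's Green operator, approximates them by scattering
solutions, and continues analytically in a complex momentum. Its direct
theory rests on the end--point Strichartz estimates and on the Kato--Kuroda
theory. We need none of this, and we use no result of \cite{W04}. Besides
basic Fourier analysis and Hilbert space theory, our tools are the Sobolev
imbedding $H^1(\R^3)\subset L^6$ and the Hardy--Littlewood--Sobolev
inequality \cite{LL},
\begin{equation}\label{hls}
\iint_{\R^3\times\R^3}\frac{|h(x)||h(x')|}{|x-x'|^2}\,dx\,dx'
\le C\|h\|_{L^{3/2}}^2 .
\end{equation}

The recovery of a potential from the high--energy Born limit is due to
Faddeev \cite{Fad}. The earlier work closest to ours appears to be that of
Yajima \cite{Y04}, which we know through the account in \cite{Nic}. He
derives uniqueness from the high--energy behavior of the scattering
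matrices, for time--periodic potentials bounded by $C(1+|x|)^{-\delta}$ with
$\delta>5/2$. For results based on the high--energy limit of the scattering
operators see \cite{W97} and \cite{Nic}. For a related inverse problem with
time--independent potentials in $L^1\cap L^{3/2}$, also solved at high
energy, see \cite{CCPZ}. Thus the use of high energies is not new. Our point
is that the limit can be taken inside the single operator $\hat\cS(\lambda)$,
where compactness alone justifies it, even for critical singularities.

If $V$ does not depend on $t$, then $\hat\cS(\lambda)$ is the direct sum of
the usual scattering matrices at all the energies $\lambda-m>0$. The problem
in which only one of these summands is given \cite{Nov,UV} is different from
that of Theorem \ref{weder}, and our argument does not apply to it.

The plan is the following. Section 2 contains the facts that we need on the
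free resolvent. Its decay at high energy goes back to Zemach and Klein
\cite{ZK}; see also \cite{Sim}. The factorization of $V$ with a
time--independent weight, and the resulting proof of compactness, are taken
from Goldberg \cite{Gol}. In Section 3 we obtain the propagator by Kato's
method of smooth perturbations \cite{Kato}. In Section 4 we derive the
stationary formula for $\hat\cS(\lambda)$, using a short variant of an
argument of Agmon \cite{Ag} and, as in \cite{Gol}, the Floquet transform in
time. Section 5 contains the proof of Theorem \ref{main}.

We end with an outline of that proof. Write $V=wbw$ with $b$ bounded. The
amplitudes $a_{n,m}$ are matrix elements, between weighted plane waves
$w(x)e^{i(mt+p\cdot x)}$, of the operator $b(I+K(\lambda)b)^{-1}$, where
$K(\lambda)$ is the weighted free resolvent. Since $K(\lambda)$ need not be
small, the Born series may diverge. However, $b(I+K(\lambda)b)^{-1}$ differs
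from $b$ by a compact operator that does not depend on the channel, and the
plane waves tend weakly to zero as $m\to-\infty$. Only the matrix element of
$b$ survives, and this is the Fourier transform of $V$.

\section{The Free Resolvent}

From now on $V$ is as in Theorem \ref{main}. We put $b:=V/w^2$ where $w>0$,
and $b:=0$ elsewhere. Then $b$ is real and periodic in $t$, and
\[
V=wbw,\qquad |b|\le1 .
\]
By the Sobolev imbedding and duality, multiplication by $w$ is bounded from
$H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Scalar products are linear in the
first argument.

For $\Im z\ge0$ we take $\sqrt z$ in the closed first quadrant, and we let
$k(z)$ be the operator on $L^2$ with kernel
\begin{equation}\label{k}
w(x)\,\frac{e^{i\sqrt z\,|x-x'|}}{4\pi|x-x'|}\,w(x').
\end{equation}
Thus $k(z)=w(H_0-z)^{-1}w$ when $\Im z>0$.

\begin{lemma}\label{lk}
The operators $k(z)$, $\Im z\ge0$, are compact and uniformly bounded.
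Moreover,
\[
\|k(z)-k(z')\|\le\|w\|_{L^2}^2\,|\sqrt z-\sqrt{z'}|,\qquad
\lim_{|z|\to\infty}\|k(z)\|=0 .
\]
\end{lemma}

\begin{proof}
The kernel \eqref{k} is dominated by $w(x)w(x')/|x-x'|$, which is in
$L^2(\R^6)$ by \eqref{hls}. Hence $k(z)$ is bounded in Hilbert--Schmidt norm.
The estimate for $k(z)-k(z')$ holds in the same norm, because
$|e^{i\sqrt z\,r}-e^{i\sqrt{z'}\,r}|\le r|\sqrt z-\sqrt{z'}|$.

Define $k_R(z)$ by replacing $w$ with $w_R:=\min(w,R)$ in \eqref{k} and
setting the kernel equal to zero for $|x-x'|>R$. By dominated convergence,
$k_R(z)\to k(z)$ in Hilbert--Schmidt norm as $R\to\infty$, uniformly in $z$.
Now $k_R(z)=w_RMw_R$, where $M$ is the Fourier multiplier with symbol
\[
\int_0^R e^{i\sqrt z\,r}\,\frac{\sin|\xi|r}{|\xi|}\,dr
=\frac1{i\sqrt z}\left(e^{i\sqrt z\,R}\,\frac{\sin|\xi|R}{|\xi|}
-\int_0^Re^{i\sqrt z\,r}\cos(|\xi|r)\,dr\right).
\]
So $\|k_R(z)\|\le2R^3|z|^{-1/2}$, which tends to zero for each fixed $R$.
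\end{proof}

The weighted resolvent of the free quasi--Hamiltonian is the operator $K(z)$
on $\cH$ given by
\[
(K(z)f)_m:=k(z-m)f_m,\qquad m\in\Z,\ \Im z\ge0 .
\]

\begin{lemma}\label{lK}
Each $K(z)$ is compact. For $\lambda\in\R\setminus\Z$ there is a constant
$C_\lambda$ with
\begin{equation}\label{lip}
\|K(z)-K(\lambda)\|\le C_\lambda|z-\lambda|,\qquad \Im z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lk}, $K(z)$ is a direct sum of compact operators whose norms
tend to zero, so it is compact. Since both square roots lie in the first
quadrant,
\[
|\sqrt{z-m}-\sqrt{\lambda-m}|
=\frac{|z-\lambda|}{|\sqrt{z-m}+\sqrt{\lambda-m}|}
\le\frac{|z-\lambda|}{\operatorname{dist}(\lambda,\Z)^{1/2}} ,
\]
and \eqref{lip} follows from Lemma \ref{lk}.
\end{proof}

We also need trace operators. For $E>0$ let $\gamma(E):L^2\to L^2(\Sph)$ have
the kernel
\[
2^{-1/2}(2\pi)^{-3/2}E^{1/4}e^{-i\sqrt E\,\nu\cdot x}\,w(x).
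\]
As $w\in L^2$, this operator is continuous in $E$ in Hilbert--Schmidt norm.
Integrating over $\nu$, we find that $\gamma(E)^*\gamma(E)$ has the kernel
$w(x)w(x')\sin(\sqrt E|x-x'|)/(4\pi^2|x-x'|)$. That is,
\[
2\pi i\,\gamma(E)^*\gamma(E)=k(E)-k(E)^*,
\]
and so $\sup_E\|\gamma(E)\|<\infty$. Define $\Gamma(\mu):\cH\to\hat\cH(\mu)$
by $(\Gamma(\mu)f)_m:=\gamma(\mu-m)f_m$ for $m<\mu$. Then $\Gamma(\mu)$ and
$\Gamma(\mu)^*$ are uniformly bounded, and they are strongly continuous in
$\mu$ between consecutive integers. In terms of the weighted plane waves
$e_{m,p}(t,x):=w(x)e^{i(mt+p\cdot x)}$, which belong to $\cH$, we have
\begin{equation}\label{Gamma}
(\Gamma(\mu)f)_m(\nu)=\frac{(\mu-m)^{1/4}}{\sqrt2\,(2\pi)^2}\,
\big(f,e_{m,\sqrt{\mu-m}\,\nu}\big)_\cH .
\end{equation}

\section{The Unitary Propagator}

Let $X:=L^2(\R,L^2)$, and let
$g^\vee(E):=(2\pi)^{-1/2}\int e^{iEt}g(t)\,dt$ be the Fourier transform in
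time, which is unitary on $X$. Since $w\in L^2$, weak convergence $u_l\to u$
in $L^2_{\rm loc}(\R,L^2)$ implies that $wu_l\to wu$ as distributions. We use
this without further comment to identify limits.

Put $(A\varphi)(t):=we^{-itH_0}\varphi$. If $\hat\varphi\in C_0^\infty$,
polar coordinates give
$(A\varphi)(t)=\int_0^\infty e^{-iEt}\gamma(E)^*\tilde\varphi(E)\,dE$, that is,
\begin{equation}\label{A}
(A\varphi)^\vee(E)=\sqrt{2\pi}\,\gamma(E)^*\tilde\varphi(E)\quad(E>0),
\qquad (A\varphi)^\vee(E)=0\quad(E<0).
\end{equation}
By Plancherel's theorem and density, $A$ is bounded from $L^2$ to $X$, and
\eqref{A} holds for all $\varphi\in L^2$. For $g\in X$ we define
\begin{equation}\label{G}
(Gg)(t):=i\,e^{-itH_0}A^*\big(\chi_{(-\infty,t)}\,g\big),
\end{equation}
where $\chi$ denotes a characteristic function in time. If $g$ vanishes for
large $|t|$, this is the $H^{-1}$--valued integral
$i\int_{-\infty}^te^{-i(t-s)H_0}wg(s)\,ds$.

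\begin{lemma}\label{lG}
For $g\in X$ the function $Gg:\R\to L^2$ is continuous,
$\sup_t\|Gg(t)\|\le C\|g\|_X$, and $(-i\partial_t+H_0)Gg=wg$ in the sense of
distributions. The operator $wG$ is bounded on $X$, and
\begin{equation}\label{mult}
(e^{-\eps t}wGg)^\vee(E)=k(E+i\eps)\,(e^{-\eps t}g)^\vee(E)
\end{equation}
holds with $\eps=0$. If $g$ vanishes for large $|t|$, then \eqref{mult} holds
for all $\eps\ge0$.
\end{lemma}

\begin{proof}
The continuity and the bound are clear from \eqref{G}. Suppose first that $g$
vanishes for large $|t|$. The differential equation follows by
differentiating the integral. For $\eps>0$, the function $e^{-\eps t}Gg\in X$
is the convolution in time of $we^{-\eps t}g$ with
$i\chi_{(0,\infty)}e^{-\eps t}e^{-itH_0}$, and
\[
i\int_0^\infty e^{i(E+i\eps)t}e^{-itH_0}\,dt=(H_0-E-i\eps)^{-1}.
\]
Multiplication by $w(x)$ commutes with the Fourier transform in time, so we
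get \eqref{mult} for $\eps>0$. Lemma \ref{lk} and dominated convergence allow
us to let $\eps\downarrow0$. In particular
$\|wGg\|_X\le\sup_E\|k(E)\|\,\|g\|_X$. The assertions for general $g$ follow
by density.
\end{proof}

\begin{definition}\label{sol}
A solution of \eqref{schr} is a function $u$ such that $u$ and $wu$ belong to
$L^2_{\rm loc}(\R,L^2)$ and \eqref{schr} holds in the sense of distributions.
\end{definition}

\begin{theorem}\label{prop}
Every solution is continuous from $\R$ to $L^2$, after a change on a null set
of times. For each $s\in\R$ and $\varphi\in L^2$ there is exactly one solution
$u(t)=U(t,s)\varphi$ with $u(s)=\varphi$. The operators $U(t,s)$ are unitary
and strongly continuous in $(t,s)$, and they satisfy $U(t,s)U(s,r)=U(t,r)$
and $U(t+2\pi,s+2\pi)=U(t,s)$.
\end{theorem}

\begin{proof}
If $u,wu\in L^2_{\rm loc}(\R,L^2)$, then $Vu\in L^2_{\rm loc}(\R,H^{-1})$, and
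\eqref{schr} says that $\partial_t(e^{itH_0}u)=-ie^{itH_0}Vu$. On an interval
$[s,s']$ the integrated form of this equation is
\begin{equation}\label{duh}
u(t)=e^{-i(t-s)H_0}u(s)-(Gbv)(t),\qquad v:=\chi_{(s,s')}\,wu .
\end{equation}
As $u(s)\in L^2$ for almost every $s$, Lemma \ref{lG} shows that $u$ is
continuous in $L^2$. Solving \eqref{duh} with $u(s)=\varphi$ is equivalent to
solving
\[
v+\chi_{(s,s')}\,wGbv=\chi_{(s,s')}\,Ae^{isH_0}\varphi
\]
in $L^2((s,s'),L^2)$. Give this space the equivalent norm
$\|e^{-\eps t}v\|_X$. By \eqref{mult}, the operator $\chi_{(s,s')}wGb$ has
norm at most $\sup_E\|k(E+i\eps)\|$, which is less than $1$ for large $\eps$
by Lemma \ref{lk}. Since $s'$ is arbitrary, we have existence and uniqueness
for $t\ge s$. The case $t\le s$ follows by the time reversal
\begin{equation}\label{rev}
u(t,x)\mapsto\overline{u(-t,x)},\qquad V(t,x)\mapsto V(-t,x).
\end{equation}

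Next, let $g\in X$ vanish outside $(s,s')$, and let
$u=e^{-i(t-s)H_0}\varphi-Gg$. Then
\[
\|u(s')\|^2-\|\varphi\|^2=2\Im\,(g,wu)_X .
\]
When $wg\in X$, this follows by differentiating $\|e^{itH_0}u(t)\|^2$. Such
$g$ are dense, and both sides are continuous in $g$ by Lemma \ref{lG}. For a
solution we have $g=bv$, and the right side vanishes because $b$ is real. So
$U(t,s)$ is isometric. Uniqueness gives the two identities, and hence
unitarity. Finally, $U(t,s)=U(t,0)U(s,0)^{-1}$ is strongly continuous.
\end{proof}

The solutions considered in \cite{W04} are continuous in $L^2$ and lie in
$L^2_{\rm loc}(\R,L^6)$. Since $w\in L^3$, they are solutions in the sense of
Definition \ref{sol}. By uniqueness, our propagator is the one used there.

\section{The Scattering Matrix}

The condition $\lambda\notin\sigma_p(F)$ enters only through the next lemma.

\begin{lemma}\label{inv}
If $\lambda\in\R\setminus(\Z\cup\sigma_p(F))$, then $I+K(\lambda)b$ has a
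bounded inverse on $\cH$.
\end{lemma}

\begin{proof}
By Lemma \ref{lK} and the Fredholm alternative, it suffices to show that
$v+K(\lambda)bv=0$ implies $v=0$. Put $g:=bv$. Then
$(K(\lambda)g,g)=-(v,bv)$ is real. For $\eps>0$ define $f^\eps$ by its Fourier
coefficients,
\[
f^\eps_m:=-(H_0+m-\lambda-i\eps)^{-1}wg_m .
\]
For $h\in H^{-1}$ and $\Im z=\eps$, Plancherel's theorem gives
$\eps\|(H_0-z)^{-1}h\|^2=\Im((H_0-z)^{-1}h,h)$. Summing over $m$ and using
\eqref{lip}, we get
\[
\eps\|f^\eps\|_\cH^2=\Im\big(K(\lambda+i\eps)g,g\big)
=\Im\big([K(\lambda+i\eps)-K(\lambda)]g,g\big)\le C_\lambda\,\eps\,\|g\|^2 .
\]
Hence $f^\eps$ has a weak limit $f\in\cH$ along some sequence
$\eps\downarrow0$. We pass to the limit in
\[
wf^\eps=-K(\lambda+i\eps)g,\qquad
(-i\partial_t+H_0-\lambda-i\eps)f^\eps=-wg ,
\]
and find that $wf=v$ and $(-i\partial_t+H_0-\lambda)f=-wbv=-Vf$. Thus
$e^{-i\lambda t}f(t)$ is a solution of \eqref{schr}. By Theorem \ref{prop} and
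\eqref{floq}, $e^{-i\tau F}f=e^{-i\tau\lambda}f$ for all $\tau$. As
$\lambda\notin\sigma_p(F)$, we conclude that $f=0$, and so $v=wf=0$.
\end{proof}

Let $\Omega$ be the set of $\mu\in\R\setminus\Z$ for which $I+K(\mu)b$ is
invertible, and put
\begin{equation}\label{T}
T(\mu):=b\,(I+K(\mu)b)^{-1},\qquad\mu\in\Omega .
\end{equation}
By \eqref{lip}, $\Omega$ is open and the inverse is norm continuous on it. By
Lemma \ref{inv}, the complement of $\Omega$ is contained in
$\Z\cup\sigma_p(F)$. This set is countable, since $\cH$ is separable.

\begin{theorem}\label{smat}
The wave operators \eqref{wave} exist, and $\cF_0\cS\cF_0^{-1}$ is
multiplication by
\begin{equation}\label{S}
\hat\cS(\mu)=I-2\pi i\,\Gamma(\mu)T(\mu)\Gamma(\mu)^*,
\end{equation}
which is a strongly continuous function of $\mu\in\Omega$.
\end{theorem}

\begin{proof}
In this proof $\hat\cS(\mu)$ stands for the right side of \eqref{S}. Its
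continuity follows from that of its factors.

1) {\it The Floquet transform.} Fix an interval $J=(l,l+1)$ with $l\in\Z$. For
$\mu\in J$, $\varphi\in L^2$ and $g\in X$, define
$\Phi\varphi(\mu)\in\hat\cH(\mu)$ and $Zg(\mu)\in\cH$ by
\[
(\Phi\varphi(\mu))_m:=\tilde\varphi(\mu-m)\quad(m<\mu),\qquad
(Zg(\mu))_m:=g^\vee(\mu-m)\quad(m\in\Z).
\]
The intervals $J-m$ tile $\R$, and those with $m\le l$ tile $(0,\infty)$.
Therefore $\Phi:L^2\to\int_J^\oplus\hat\cH(\mu)\,d\mu$ and
$Z:X\to L^2(J,\cH)$ are unitary. If $g$ vanishes for large $|t|$, comparison
of Fourier coefficients gives
\[
Zg(\mu)(t)=\sum_{n\in\Z}e^{i\mu(t+2\pi n)}g(t+2\pi n).
\]
Since $b$ is periodic, it follows that $Zb=bZ$. From \eqref{A}, its adjoint,
and \eqref{mult} we obtain
\begin{equation}\label{inter}
ZA=\sqrt{2\pi}\,\Gamma(\mu)^*\Phi,\qquad
\Phi A^*=\sqrt{2\pi}\,\Gamma(\mu)Z,\qquad ZwG=K(\mu)Z .
\end{equation}

2) {\it The operator $S(0)$.} Let $\Phi\varphi$ be supported in a compact
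subset of $J\cap\Omega$. Such $\varphi$ are dense in $L^2$. Define $v\in X$ by
\[
Zv(\mu):=\sqrt{2\pi}\,(I+K(\mu)b)^{-1}\Gamma(\mu)^*\Phi\varphi(\mu).
\]
By \eqref{inter}, $v+wGbv=A\varphi$. Hence $u:=e^{-itH_0}\varphi-Gbv$
satisfies $wu=v$, and by Lemma \ref{lG} it is a solution of \eqref{schr}. So
$u(t)=U(t,0)u(0)$. By \eqref{G},
\[
\lim_{t\to-\infty}e^{itH_0}u(t)=\varphi,\qquad
\lim_{t\to+\infty}e^{itH_0}u(t)=\varphi_+:=\varphi-iA^*bv .
\]
The first limit says that $W_-(0)\varphi$ exists and equals $u(0)$. By
density, $W_-(0)$ exists on all of $L^2$. By \eqref{rev}, so does $W_+(0)$.
The second limit says that $W_+(0)\varphi_+=u(0)$. As $W_+(0)$ is isometric,
$S(0)\varphi=\varphi_+$. Now \eqref{inter} gives
\begin{equation}\label{S0}
\Phi S(0)\varphi(\mu)=\hat\cS(\mu)\,\Phi\varphi(\mu),
\end{equation}
and this extends to all $\varphi\in L^2$ by density.

3) {\it The operator $\cS$.} A shift of $t$ in \eqref{wave} shows that
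$W_\pm(\tau)$ exists and equals $U(\tau,0)W_\pm(0)e^{i\tau H_0}$. Hence
$e^{itH_0}S(t)=S(0)e^{itH_0}$. Let $f\in\cH$ be such that $\cF_0f$ is
supported in $J$. Then $\tilde f_m$ is supported in $J-m$, and from
$f(t)=(2\pi)^{-1/2}\sum_me^{imt}f_m$ we read off that
\begin{equation}\label{link}
\Phi\big(e^{itH_0}f(t)\big)(\mu)=(2\pi)^{-1/2}e^{i\mu t}\,(\cF_0f)(\mu).
\end{equation}
By \eqref{S0} and \eqref{link},
\[
\Phi\big(e^{itH_0}S(t)f(t)\big)(\mu)
=(2\pi)^{-1/2}e^{i\mu t}\,\hat\cS(\mu)(\cF_0f)(\mu).
\]
Comparing this with \eqref{link} for the function
$\cF_0^{-1}\hat\cS(\cdot)\cF_0f$, we see that this function is $\cS f$. Since
$l$ is arbitrary, the theorem follows.
\end{proof}

In \cite[Section 4]{W04} the stationary formula is written with another
factorization $V=q_1q_2$. It gives the same operator as \eqref{S} at every
$\lambda\notin\Z\cup\sigma_p(F)$. Indeed, if $w$ is enlarged so that
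$q_i=wb_i$ with $b_i$ bounded and $b=b_1b_2$, then
$b_1(I+b_2K(\lambda)b_1)^{-1}b_2=T(\lambda)$.

\section{The Inversion}

We now prove Theorem \ref{main}. By Lemma \ref{inv}, $\lambda\in\Omega$. Write
$T=T(\lambda)$ and $K=K(\lambda)$. By \eqref{S} and \eqref{Gamma}, the blocks
of $\hat\cS(\lambda)-I$ have the kernels \eqref{ker}, with
\begin{equation}\label{amp}
a_{n,m}(\nu,\nu')=
\big(Te_{m,\sqrt{\lambda-m}\,\nu'}\,,\,e_{n,\sqrt{\lambda-n}\,\nu}\big)_\cH .
\end{equation}
The map $p\mapsto e_{m,p}\in\cH$ is continuous. So these kernels are
continuous, and $\hat\cS(\lambda)$ determines their value at every point.

Fix $j\in\Z$ and $\xi\ne0$. Choose a unit vector $\omega\perp\xi$, and for
sufficiently negative $m$ put
\[
\eta:=-\frac{j+|\xi|^2}{2|\xi|^2}\,\xi,\qquad
p_m:=\eta+\big(\lambda-m-|\eta|^2\big)^{1/2}\omega .
\]
Then $|p_m|^2=\lambda-m$ and $|p_m+\xi|^2=\lambda-m-j$. Thus the directions
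$\nu'_m$ of $p_m$ and $\nu_m$ of $p_m+\xi$ satisfy \eqref{transfer}.

Take any directions that satisfy \eqref{transfer}, and let
$p_m=\sqrt{\lambda-m}\,\nu'_m$. By \eqref{T}, $T=b-TKb$. Therefore
\begin{equation}\label{born}
a_{m+j,m}(\nu_m,\nu'_m)=\big(b\,e_{m,p_m},e_{m+j,p_m+\xi}\big)
-\big(TKb\,e_{m,p_m},e_{m+j,p_m+\xi}\big).
\end{equation}
As $wbw=V$, the first term on the right is exactly the integral in
\eqref{rec}.

It remains to show that the second term tends to zero. All the vectors
$e_{m,p}$ have norm $\sqrt{2\pi}\,\|w\|_{L^2}$. For every $f\in\cH$ the
function $w\bar f$ is integrable on $\T\times\R^3$, so
$(e_{m,p_m},f)\to0$ as $m\to-\infty$ by the Riemann--Lebesgue lemma. That is,
$e_{m,p_m}\to0$ weakly. The operator $TKb$ does not depend on $m$, and it is
compact by Lemma \ref{lK}. Hence $\|TKb\,e_{m,p_m}\|\to0$, and \eqref{born}
gives \eqref{rec}.

Finally, $V\in L^1(\T\times\R^3)$ by \eqref{hyp}. Formula \eqref{rec} gives its
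Fourier transform for all $j\in\Z$ and $\xi\neq0$, and by continuity also for
$\xi=0$. So $\hat\cS(\lambda)$ determines $V$ almost everywhere. This proves
Theorem \ref{main}, and with it Theorem \ref{weder}. \hfill$\blacksquare$

\end{document}
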